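# The Yang–Mills heat flow on a Riemann surface with a singular area measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodward's heat flow on the moduli space of framed flat bundles on a cut surface is the Yang–Mills flow for an area measure concentrated on the cut. We prove global well-posedness and convergence for every area measure satisfying $\nu(B_r)\le\Lambda r^\alpha$ for some $\alpha>0$, and for all data of finite energy. We identify the limit, and show that the convergence is either exponential or of exact order $t^{-1/2}$, according to an algebraic criterion. Up to a bounded error, the associated flow of Hermitian metrics does not depend on the measure.

## 1. Introduction

### 1.1. Known results

Let $\Sigma$ be a closed connected Riemann surface, $S\subset\Sigma$ an embedded circle, and $X$ the surface obtained by cutting along $S$. Let $K$ be a compact simply connected group with complexification $G$, and let $\mathcal M(X)_s$ be the moduli space of framed flat $K$-connections of class $H^s$ on $X$.

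Woodward [W] studied the gradient flow of the norm-square of the loop group moment map on $\mathcal M(X)_s$. He proved global existence for $s>1/2$, and convergence for $s\ge1$ with an unspecified Łojasiewicz exponent. He proved that the resulting strata are invariant under the complex loop group $G(S)$, under assumptions on the genus or markings. He did not determine the rate of convergence or the isomorphism class of the limit.

More is known about the ordinary Yang–Mills flow, for a smooth area form.

- It exists for all time (Donaldson [D2], Råde [R]) and converges [R]. For $U(n)$, Råde obtained the exponent $3/4$ and the upper bound $t^{-1/2}$, with exponential convergence at irreducible limits. The exponent is optimal on the torus [AH].
- The limit is the Harder–Narasimhan–Seshadri graded bundle (Daskalopoulos [Da], with [R]).
- Haiden, Katzarkov, Kontsevich and Pandit [HKKP] determined the growth of the Hermitian metric up to a bounded error, in terms of $t,\log t,\log\log t,\dots$. Lam [L] extended this to semistable bundles with locally free graded object in higher dimensions.

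These results do not apply to Woodward's flow. We prove a theorem that covers both flows.

### 1.2. Results

Fix a smooth conformal metric on $\Sigma$, a Hermitian vector bundle $E$ of rank $n$, and numbers
$$0<\alpha<2,\qquad \Lambda>0,\qquad 2<p<\frac4{2-\alpha}.$$
Let $\mathcal F(\alpha,\Lambda)$ be the set of probability measures with $\nu(B(x,r))\le\Lambda r^\alpha$ for all open balls. Examples of such *Frostman measures* are smooth and conical area forms, length on a curve or finite graph, and Hausdorff measure on a middle-thirds Cantor set in a chart.

Write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. All other norms use the background metric. Let $\mathcal A_\nu$ be the set of unitary connections of class $L^p$ whose distributional curvature satisfies $iF_A=\psi\nu$ with $\psi\in L^2(\nu)$. The energy is $Y(A)=\frac12\|\psi\|_\nu^2$. Its downward gradient flow, for the conformally invariant $L^2$ metric on 1-forms, is
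$$\dot A=-i*d_A\psi,\qquad iF_A=\psi\,\nu. \tag{1.1}$$

A *solution* consists of $A\in C([0,\infty);L^p)$ and a Hermitian $\psi\in L^1_{\rm loc}([0,\infty);W^{1,p})$, satisfying the first equation in integrated form and the second for almost every $t$. The equations force $\psi$ to be $d_A$-harmonic off $\operatorname{supp}\nu$. For smooth $\nu$ this is the Yang–Mills flow, and for arc length on $S$ it is Woodward's flow.

Let $\mathcal E_A=(E,\bar\partial_A)$. Let $\operatorname{gr}\mathcal E$ be the direct sum of the stable Jordan–Hölder factors of the Harder–Narasimhan (HN) quotients of $\mathcal E$. Given a solution, define $g$ by $\dot g=-\psi g$, $g(0)=1$. Then $g(t):\mathcal E_{A(0)}\to\mathcal E_{A(t)}$ is an isomorphism (§4), and $h=g^*g$ is the associated flow of metrics.

**Theorem 1.** *Let $\nu\in\mathcal F(\alpha,\Lambda)$ and $A_0\in\mathcal A_\nu$.*

**(a)** *There is a unique solution of (1.1) with $A(0)=A_0$. Its energy is nonincreasing.*

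**(b)** *As $t\to\infty$, $(A,\psi)$ converges in $L^p\times W^{1,p}$ to a stationary solution $(A_\infty,\psi_\infty)$, and $\mathcal E_{A_\infty}\cong\operatorname{gr}\mathcal E_{A_0}$.*

**(c)** *If all HN quotients of $\mathcal E_{A_0}$ are polystable, then $\|A(t)-A_\infty\|_p\le Ce^{-ct}$. Otherwise, as $t\to\infty$,*
$$\|A(t)-A_\infty\|_2\asymp\|A(t)-A_\infty\|_p\asymp t^{-1/2},\qquad Y(A(t))-Y(A_\infty)\asymp t^{-2}.$$

**(d)** *Let $(A',\psi')$ be a finite-energy solution for a second measure $\nu'\in\mathcal F(\alpha,\Lambda)$, and let $u_0:\mathcal E_{A_0}\to\mathcal E_{A'(0)}$ be an isomorphism. Then $g'(t)u_0g(t)^{-1}$ and its inverse are bounded in $W^{1,p}$. Hence $C^{-1}h(t)\le u_0^*h'(t)u_0\le Ch(t)$ for all $t\ge0$.*

**(e)** *Suppose $\nu_j\to\nu$ weakly in $\mathcal F(\alpha,\Lambda)$, and $A_{0,j}\in\mathcal A_{\nu_j}$ have bounded energy and tend to $A_0$ in $L^p$. Then $A_j(t)\to A(t)$ in $L^p$, uniformly for bounded $t$. If the $A_{0,j}$ have the HN type of $A_0$, the convergence is uniform on $[0,\infty]$.*

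By (d), the iterated-logarithm asymptotics of [HKKP, Theorem 1.1] hold for every Frostman measure, with the same filtration and coefficients as for a smooth area form of mass one. (Their normalization of $h$ differs from ours by a scalar exponential.) The Frostman condition cannot be weakened in this setting: without it there is no non-flat stationary solution of class $L^p$ for any $p>2$ (§9).

Convergence rests on a gradient inequality that is global and uniform in the measure. Put $V=\frac{2\pi^2}{(n!)^2}\mathbb Z$.

**Theorem 2.** *Let $\nu\in\mathcal F(\alpha,\Lambda)$ and $A\in\mathcal A_\nu$, with $Y(A)\le R$ and $iF_A=\psi\nu$ for a Hermitian $\psi\in H^1$. Then*
$$\operatorname{dist}(Y(A),V)^{3/4}\le C\,\|d_A\psi\|_2,$$
*where $C$ depends only on $\Sigma,E,\alpha,\Lambda,p,R$.*

In Woodward's setting we obtain the following strengthening of his theorem.

**Corollary 3.** *For every genus and every $s>1/2$, each trajectory of Woodward's flow converges in $\mathcal M(X)_s$. Its $H^s$ distance to the limit is $O(e^{-ct})$ or $\asymp t^{-1/2}$, according to the criterion of Theorem 1(c) for the glued bundle in a faithful representation. The type of the limit is the HN type of the glued $G$-bundle on $\Sigma$. The set of points flowing to a given type, in particular the semistable locus, is $G(S)$-invariant, and the flow retracts it onto its critical points.*

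For arc length, the new points are the range $1/2<s<1$, the sharp rate, the identification of the limit, the removal of the genus assumption, and the treatment of all finite-energy data. For general Frostman measures I know of no earlier result on (1.1). For smooth $\nu$, parts (a), (b), the bound $O(t^{-1/2})$, and in essence (d) are contained in the works cited above.

Several methods are borrowed. Evolving $A$ and its curvature together follows Råde. The passage from a gradient inequality to convergence is the Łojasiewicz–Simon argument [S]. Limits of normalized holomorphic maps, and the function $|u|^2+|u^{-1}|^2$, come from Donaldson [D1, D2]. Results of [W] are used only in §8.

## 2. Preliminaries

Fix a smooth unitary connection $A_*$, with derivative $d_*$, and an exponent $q$ with $p<q<4/(2-\alpha)$. Matrices carry the Hilbert–Schmidt norm. In §§2–5, unless stated otherwise, constants depend only on the fixed data and an energy bound $R$.

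We use three classical results.

- **(F1)** For a smooth area form and smooth initial data, (1.1) has a smooth global solution. It converges, and its limit defines $\operatorname{gr}\mathcal E_{A_0}$ [D2, R, Da].
- **(F2)** A smooth Hermitian holomorphic bundle on a closed disc has a holomorphic frame that is unitary on the boundary [D3, Theorem 1].
- **(F3)** For a smooth conformal area form $\nu$, the inequality $\|u\|_{L^6(\nu)}\le C_1(\|du\|_2+\|u\|_\nu)$ implies $\|e^{t\Delta_\nu}\|_{L^2(\nu)\to L^\infty}\le C(C_1)t^{-3/4}$ for $t\le1$ [Dav, §2.4].

As is standard, an $L^p$ $\bar\partial$-operator is conjugate to a smooth one by a $W^{1,p}$ complex gauge transformation. We write $u\cdot A$ for the unitary connection with $\bar\partial$-operator $u\bar\partial_Au^{-1}$.

The map $A\mapsto F_A$ is continuous from $L^p$ to $W^{-1,p}$, so the following facts extend from the smooth case by approximation.

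For $\chi\in H^1$ we have $d_Ad_A\chi=[F_A,\chi]$ and Kato's inequality $|d|\chi||\le|d_A\chi|$. For an orthogonal projection $P\in W^{1,p}$, the Chern–Weil formula gives
$$\Big|\int\operatorname{tr}(P\,iF_A)-2\pi\deg\operatorname{im}P\Big|\le\tfrac12\|d_AP\|_2^2 . \tag{2.1}$$
If $\operatorname{im}P$ is holomorphic, the difference inside the absolute value equals $\frac12\|d_AP\|_2^2$. For a holomorphic map $w:\mathcal E_A\to\mathcal E_B$, the Bochner formula gives
$$\|\nabla w\|_2^2=\int\operatorname{tr}(iF_B\,ww^*)-\int\operatorname{tr}(iF_A\,w^*w). \tag{2.2}$$
Finally, for $A,B$ in a bounded subset of $L^2$, with $C$ depending on that subset,
$$\Big|\int\operatorname{tr}\big((F_A-F_B)\zeta\big)\Big|\le C\|A-B\|_2\|\zeta\|_{W^{1,p}}. \tag{2.3}$$

**Lemma 4.** *Let $\nu\in\mathcal F(\alpha,\Lambda)$ and $Iw(x)=\int|w(y)|\,d(x,y)^{-1}d\nu(y)$. Then $\|Iw\|_q\le C\|w\|_\nu$ and $\nu\in W^{-1,q}$. For every $r<\infty$,*
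$$\|u\|_{L^r(\nu)}\le C_r\|u\|_{H^1},\qquad \|u\|_{H^1}\le C(\|du\|_2+\|u\|_\nu).$$

*Proof.* Choose $0<\beta<\alpha$ with $q<4/(2-\beta)$. The integral $\int d(x,y)^{-\beta}d\nu(y)$ is bounded, so Cauchy–Schwarz gives
$$(Iw)^2(x)\le C\int d(x,y)^{\beta-2}|w(y)|^2d\nu(y).$$
This kernel lies in $L^{q/2}$, and Minkowski's inequality gives the first claim.

Let $\bar u$ be the background mean of $u$. We have $|u(y)-\bar u|\le C\int|du(x)|\,d(x,y)^{-1}dx$. By duality $\|u-\bar u\|_\nu\le C\|du\|_{q'}$, where $q'<2$ is the conjugate exponent. This gives $\nu\in W^{-1,q}$ and the last inequality. Apply it to $|u|^{r/2}$, and use Hölder's inequality and the embedding of $H^1$ in every $L^m$, $m<\infty$, to get the remaining one. ∎

In particular $H^1$ sections have traces in $L^r(\nu)$. By Kato's inequality, $\|d_A\chi\|_2+\|\chi\|_\nu$ controls $\|\chi\|_{L^r(\nu)}$ uniformly. It is equivalent to $\|\chi\|_{H^1}$, with constants depending also on $\|A-A_*\|_p$.

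**Lemma 5.** *On any Hermitian bundle, let $B_j\to B$ in $L^p$, and let $\sigma_j$ be $B_j$-holomorphic sections with $\|\sigma_j\|_\infty=1$. Then a subsequence converges in $W^{1,p}$ to a nonzero $B$-holomorphic section. For fixed $\nu$ and a compact set of $L^p$ connections, there is a constant $C$ such that all holomorphic sections satisfy $\|\sigma\|_{W^{1,p}}\le C\|\sigma\|_\nu$.*

*Proof.* The estimate $\|\sigma\|_{W^{1,p}}\le C(\|\bar\partial_*\sigma\|_p+\|\sigma\|_\infty)$ bounds $\sigma_j$ in $W^{1,p}$, so a subsequence converges uniformly. Applied to differences, it gives convergence in $W^{1,p}$. The second claim follows by contradiction, since a nonzero holomorphic section has finitely many zeros and $\nu$ has no atoms. ∎

The next lemma smooths the connection and the measure together. The error in the curvature is absorbed into the measure.

**Lemma 6.** *For $A\in\mathcal A_\nu$ there are smooth connections $A_j\to A$ in $L^p$ and smooth positive area forms $\nu_j\in\mathcal F(2-4/p,C)$, with $\nu_j\to\nu$ weakly and $\limsup Y_{\nu_j}(A_j)\le Y_\nu(A)$.*

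*Proof.* Let $S_j$ be mollification at scale $1/j$, defined by a partition of unity and convolution with a nonnegative kernel in charts and unitary trivializations. Write $A=A_*+a$ and put $A_j=A_*+S_ja$. Then
$$e_j:=F_{A_j}-S_jF_A=(F_{A_*}-S_jF_{A_*})+[d_*,S_j]a+\big(S_ja\wedge S_ja-S_j(a\wedge a)\big)$$
tends to zero in $L^{p/2}$. Put
$$\omega_j=(|e_j|^2+j^{-2})^{1/2}d\mathrm{vol},\qquad \tilde\nu_j=S_j\nu+\omega_j .$$
The mass of $\omega_j$ tends to zero, and $\omega_j(B_r)\le Cr^{2-4/p}$ for large $j$ by Hölder's inequality. Also $S_j\nu(B_r)\le Cr^\alpha$, and $2-4/p<\alpha$. Identifying 2-forms with their densities, Cauchy–Schwarz gives
$$|F_{A_j}|^2\le\big(S_j(|\psi|\nu)+\omega_j\big)^2\le\tilde\nu_j\,\big(S_j(|\psi|^2\nu)+\omega_j\big).$$
Let $\nu_j$ be $\tilde\nu_j$ normalized to mass one. ∎

**Lemma 7.** *Let $A\in\mathcal A_\nu$ with $Y(A)\le R$. Let $b\in L^2$ be a 1-form with Hermitian values such that $d_Ab=w_1\nu$ and $d_A*b=w_2\nu$. Then*
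$$\|b\|_q\le C(\|b\|_2+\|w_1\|_\nu+\|w_2\|_\nu).$$

*Proof.* Take $A_j,\nu_j$ from Lemma 6. On a coordinate disc $D$, let $s_j$ be the frame given by (F2). For a unit vector $e\in\mathbb C^n$, the function $\log|s_je|$ vanishes on $\partial D$ and satisfies
$$d*d\log|s_je|\ge-|F_{A_j}|=-|\psi_j|\nu_j .$$
The Green potential of $|\psi_j|\nu_j$ is uniformly bounded, by Cauchy–Schwarz and the Frostman bound. Hence $|s_j|\le C$. The dual frame gives $|s_j^{-1}|\le C$. By interior estimates, a subsequence converges to an $A$-holomorphic frame $s\in W^{1,p}_{\rm loc}$ with $|s^{\pm1}|\le C$.

In this frame,
$$\bar\partial(s^{-1}b^{1,0}s)=\tfrac12s^{-1}(w_1+iw_2)s\,\nu .$$
On a smaller disc, $s^{-1}b^{1,0}s$ is therefore the sum of a Cauchy transform and a holomorphic form. The former is bounded by $C(Iw_1+Iw_2)$. The latter is bounded in the interior by its $L^2$ norm. Apply Lemma 4, cover $\Sigma$ by finitely many discs, and use $b^{0,1}=(b^{1,0})^*$. ∎

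## 3. Proof of Theorem 2

It suffices to prove $\operatorname{dist}(Y(A),V)\le C\delta^{4/3}$ for every sufficiently small $\delta>0$ with $\delta\ge\|d_A\psi\|_2$.

*Step 1: regularization.* Let $\chi$ minimize $\|d_A\chi\|_2^2+\|\chi-\psi\|_\nu^2$ over Hermitian $H^1$ sections. The minimum is at most $\delta^2$, and
$$d_A*d_A\chi=(\chi-\psi)\nu,\qquad d_Ad_A\chi=-i[\psi,\chi-\psi]\nu .$$
Lemma 4 gives $\|\psi\|_{L^4(\nu)}\le C$ and $\|\chi-\psi\|_{L^4(\nu)}\le C\delta$. By Lemma 7, $\|d_A\chi\|_p\le C\delta$. Thus $\chi$ is bounded and lies in $W^{1,p}$.

Its eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ satisfy $|d\lambda_j|\le|d_A\chi|$. Let $c_j$ be their values at one point. Morrey's inequality gives $|\lambda_j-c_j|\le C\delta$ everywhere, and $|c_j|\le C$.

*Step 2: integrality.* Put $\theta=\delta^{2/3}$ and $\gamma_k=c_k-c_{k+1}$. Call $k$ a *cut* if $\gamma_k\ge\theta$, or if $k\in\{0,n\}$. At a cut, let $P_k$ be the spectral projection of $\chi$ for its $k$ largest eigenvalues, and let $d_k=\deg\operatorname{im}P_k$. For $0<k<n$ the spectral gap is everywhere at least $\gamma_k/2$, so $|d_AP_k|\le2|d_A\chi|/\gamma_k$. By (2.1),
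$$\varepsilon_k:=\int\operatorname{tr}(P_k\psi)\,d\nu-2\pi d_k\quad\text{satisfies}\quad|\varepsilon_k|\le2\delta^2/\gamma_k^2\le2\theta. \tag{3.1}$$
Also $\varepsilon_0=\varepsilon_n=0$. Hence $|c_1+\dots+c_k-2\pi d_k|\le C\theta$ at every cut.

For consecutive cuts $k<l$ and $k<j\le l$, put
$$\mu_j=\frac{2\pi(d_l-d_k)}{l-k}\in\frac{2\pi}{n!}\mathbb Z .$$
Then $\frac12|\mu|^2\in V$. Between consecutive cuts the $c_j$ differ by at most $n\theta$, so $|c_j-\mu_j|\le C\theta$.

If $0<k<n$ and $\mu_k\ne\mu_{k+1}$, then $k$ is a cut and $\gamma_k\ge2\pi/n!-C\theta\ge\pi/n!$. For these $k$, (3.1) improves to $|\varepsilon_k|\le C\delta^2$.

*Step 3: the energy.* Put $\mu_{n+1}=0$ and $M=\sum_k(\mu_k-\mu_{k+1})P_k$, summing over cuts $k\ge1$. This endomorphism has constant eigenvalues $\mu_j$, and $\|\psi-M\|_\nu\le C\theta$. Summation by parts gives $|\mu|^2=\sum_k(\mu_k-\mu_{k+1})2\pi d_k$. Therefore
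$$Y(A)-\tfrac12|\mu|^2=\tfrac12\|\psi-M\|_\nu^2+\sum_k(\mu_k-\mu_{k+1})\varepsilon_k=O(\delta^{4/3}).\qquad∎$$

## 4. Existence and uniqueness

Write
$$b=d_A\psi,\qquad\delta(t)=\|b(t)\|_2,\qquad\tau=\min(t,1).$$
Call a solution *regular with constant $C$* if $\psi\in C((0,\infty);W^{1,p})\cap H^1_{\rm loc}((0,\infty);H^1)$ and the following hold:

- **(R1)** $Y(A(t))\le C$ and $\|\psi(t)\|_\infty\le C\tau^{-3/4}$;
- **(R2)** $\delta(t)\le C\delta(s)$ for $0<s\le t\le s+2$;
- **(R3)** for almost every $t$, both $\|\dot\psi(t)\|_\nu^2$ and $\int_t^{t+1}\|d_A\dot\psi\|_2^2$ are at most $C\tau^{-1}\delta(t-\tau/2)^2$.

For a regular solution, differentiating $iF_A=\psi\nu$ and using $[F_A,\psi]=0$ gives
$$d_A*b=\dot\psi\,\nu,\qquad d_Ab=0,\qquad \frac{d}{dt}Y=-\delta^2. \tag{4.1}$$
By (R2), $\delta(t)^2\le C\tau^{-1}\int_{t-\tau}^t\delta^2\le C/\tau$. Lemma 7 and (R3) give
$$\|b(t)\|_q\le C\tau^{-1/2}\delta(t-\tau/2)\le C/\tau. \tag{4.2}$$
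Interpolating between $L^2$ and $L^q$,
$$\|\dot A(t)\|_p=\|b(t)\|_p\le C\tau^{-\kappa}\quad\text{for some }\kappa<1. \tag{4.3}$$

### Step 1: smooth solutions are regular with a uniform constant

Let $\nu$ and the solution be smooth. Then $|\psi|$ is a subsolution of the heat equation of $\nu$, so Lemma 4 and (F3) give (R1).

Put $m=\|\psi\|_\infty$ and $v=\dot\psi$. From $\dot b=d_Av+[\dot A,\psi]$ and (4.1),
$$\frac{d}{dt}\delta^2\le-2\|v\|_\nu^2+4m\delta^2 . \tag{4.4}$$
Since $\int_s^{s+2}m\le C$, Gronwall's inequality gives (R2).

Differentiate $\langle v,\xi\rangle_\nu=-\langle b,d_A\xi\rangle$ with $\xi$ fixed, and then set $\xi=v$:
$$\tfrac12\frac{d}{dt}\|v\|_\nu^2=-\|d_Av\|_2^2-\langle[\dot A,\psi],d_Av\rangle-\langle d_A\psi,[\dot A,v]\rangle .$$
Integrate the last term by parts, using $d_A*\dot A=i\,d_Ab=0$. Each of the last two terms is then bounded by $2m\delta\|d_Av\|_2$. Hence
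$$\frac{d}{dt}\|v\|_\nu^2+\|d_Av\|_2^2\le16m^2\delta^2. \tag{4.5}$$

Let $s=t-\tau/2$. By (4.4), there is $s'\in[s,t]$ with $\|v(s')\|_\nu^2\le C\tau^{-1}\delta(s)^2$. Integrate (4.5) from $s'$, using (R2) and $\int_s^{t+1}m^2\le C\tau^{-1/2}$. This gives (R3).

### Step 2: compactness

Let $(A_j,\psi_j)$ be regular with a common constant, for measures $\nu_j\to\nu$ in $\mathcal F(\alpha,\Lambda)$, and suppose $A_j(0)\to A_0$ in $L^p$. We claim that a subsequence converges to a regular solution for $\nu$, with
$$A_j\to A\ \text{ in }C([0,T];L^p),\qquad\psi_j\to\psi\ \text{ in }C([1/T,T];W^{1,p})\qquad\text{for all }T>1. \tag{4.6}$$

By (4.3), the $A_j$ are bounded and equicontinuous in $L^p$ on $[0,T]$. For $t\in[1/T,T]$, the $b_j(t)$ are bounded in $L^q$. By (4.1) and (R3), $d_*b_j$ and $d_**b_j$ are measures of bounded mass. Such measures form a precompact set in $W^{-1,3/2}$. By ellipticity the $b_j(t)$ lie in a compact subset of $L^{3/2}$, and by interpolation in a compact subset of $L^p$. Together with (4.3), Arzelà–Ascoli gives the convergence of $A_j$.

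Next use $d_*\psi_j=b_j-[A_j-A_*,\psi_j]$. It shows first that the $\psi_j(t)$ are bounded in $W^{1,p}$, hence precompact in $C^0$. It then shows that they are precompact in $W^{1,p}$. By (R3), $\dot\psi_j$ is bounded in $L^2([1/T,T];H^1)$, which gives equicontinuity. This proves (4.6).

The equations, (R1) and (R2) pass to the limit. The integral bound in (R3) does so by weak lower semicontinuity. For the other bound, integrate it to bound $\|\psi_j(t')-\psi_j(t)\|_{\nu_j}$, pass to the limit, and differentiate. Finally, (R1) and (4.3) give $\psi\in L^1([0,T];W^{1,p})$.

### Step 3: existence

Approximate $(\nu,A_0)$ by Lemma 6 and solve the smooth problems by (F1). Apply Steps 1 and 2 with $(\alpha,p)$ replaced by $(2-4/p,p_1)$, where $2<p_1<p$. We obtain a regular solution of class $p_1$, with $Y(A(t))\le Y(A_0)$.

Now apply Lemma 7 to this solution, with the original $\alpha$ and $q$. It gives (4.2) and (4.3) for the original exponents. Hence $A\in C([0,\infty);L^p)$, and by interpolation $b\in C((0,\infty);L^p)$. The identity $d_*\psi=b-[A-A_*,\psi]$ shows that the solution is regular of class $p$, with a uniform constant.

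### Step 4: uniqueness

For any solution, $\dot g=-\psi g$ has an invertible solution in the Banach algebra $W^{1,p}$. Since $\dot A^{0,1}=\bar\partial_A\psi$, the $L^p$ form $Z=\bar\partial_{A(t)}\circ g-g\circ\bar\partial_{A_0}$ satisfies $\dot Z=-\psi Z$ and $Z(0)=0$. So $g(t)$ is holomorphic.

Take two solutions with the same initial value, and put $u=g'g^{-1}$. Then $\dot u=-\psi'u+u\psi$. By (2.2),
$$\frac{d}{dt}\int\big(|u|^2+|u^{-1}|^2-2n\big)d\nu=-2\|\nabla u\|_2^2-2\|\nabla u^{-1}\|_2^2 .$$
The integrand is nonnegative, and vanishes exactly when $u$ is unitary. The integral is zero at $t=0$. So for almost every $t$, $u$ is parallel and unitary.

The continuous section $w=u^{-1}\psi'u-\psi$ therefore vanishes on $\operatorname{supp}\nu$. Off the support, differentiating $F_A=F_{A'}=0$ gives $d_A*d_Aw=0$. Test this equation with $(1-\epsilon/|w|)_+w$ and let $\epsilon\to0$. We get $d_Aw=0$, so $w=0$. Thus $\dot u=-uw=0$, and $u=1$. This proves Theorem 1(a).

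## 5. Convergence

Put $Y_\infty=\lim Y(A(t))$ and
$$f(t)=Y(A(t))-Y_\infty=\int_t^\infty\delta^2,\qquad\ell(t)=\int_t^\infty\delta .$$
By (R2),
$$\delta(t)^2\le Cf(t-1)\qquad(t\ge1). \tag{5.1}$$
So $\delta\to0$, and Theorem 2 gives $Y_\infty\in V$. Wherever $\delta>0$, Theorem 2 also gives $\delta\le C\operatorname{dist}(Y,V)^{-3/4}\delta^2$. Since $\dot Y=-\delta^2$,
$$\ell(t)\le C\int_{Y_\infty}^{Y_\infty+f(t)}\operatorname{dist}(x,V)^{-3/4}dx\le Cf(t)^{1/4}. \tag{5.2}$$
Summing (4.2) and (R3) over unit intervals, and using (R2), we get for $t\ge2$
$$\int_t^\infty\big(\|b\|_q+\|\dot\psi\|_\nu+\|d_A\dot\psi\|_2\big)\le C\ell(t-2)\le Cf(t-2)^{1/4}. \tag{5.3}$$

Thus $A(t)\to A_\infty$ in $L^p$, and $\psi(t)$ converges in $L^2(\nu)$. Moreover
$$d_{A_\infty}\psi=b-[A-A_\infty,\psi]\to0\quad\text{in }L^p.$$
By the Kato and Morrey inequalities, $\|d_{A_\infty}\chi\|_p+\|\chi\|_\nu$ is an equivalent norm on $W^{1,p}$. So $\psi\to\psi_\infty$ in $W^{1,p}$, with $d_{A_\infty}\psi_\infty=0$ and $iF_{A_\infty}=\psi_\infty\nu$.

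For large $t$ we have $f=\operatorname{dist}(Y,V)$, so $\dot f\le-cf^{3/2}$. With constants now depending on the solution,
$$f(t)\le Ct^{-2},\qquad\|A(t)-A_\infty\|_p\le Ct^{-1/2}. \tag{5.4}$$

## 6. Changing the measure

In this section and the next, constants may depend on the solutions.

**Proof of Theorem 1(d).** By Lemma 4 there is a real $\varphi\in W^{1,p}$ with $d*d\varphi=\nu'-\nu$. For $t\ge2$ put
$$U=\exp(\varphi\psi'),\qquad B=U\cdot A' .$$
By §5, $U^{\pm1}$ converge in $W^{1,p}$ and $B$ converges in $L^p$. We first show that $U$ moves the curvature from $\nu'$ to $\nu$, up to an error integrable in time.

The formula for the derivative of the exponential gives $(\bar\partial_{A'}U)U^{-1}=\psi'\bar\partial\varphi+O(|b'|)$. So the connection $B_1=A'+i\psi'*d\varphi$ satisfies $\|B-B_1\|_2\le C\delta'$. Since $*d\varphi\wedge*d\varphi=0$,
$$iF_{B_1}=\psi'\nu'-d_{A'}(\psi'*d\varphi)=\psi'\nu-b'\wedge*d\varphi .$$
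With (2.3), this gives
$$\Big|\int\operatorname{tr}\big((iF_B-\psi'\nu)\zeta\big)\Big|\le C\delta'\|\zeta\|_{W^{1,p}}. \tag{6.1}$$

The map $w=Ug'u_0g^{-1}:\mathcal E_{A(t)}\to\mathcal E_{B(t)}$ is holomorphic. As $U$ commutes with $\psi'$,
$$\dot w=\dot UU^{-1}w-\psi'w+w\psi .$$
By (2.2),
$$\tfrac12\frac d{dt}\|w\|_\nu^2=-\|\nabla w\|_2^2+\int\operatorname{tr}\big((iF_B-\psi'\nu)ww^*\big)+\operatorname{Re}\langle\dot UU^{-1}w,w\rangle_\nu .$$
Lemma 5 gives $\|w\|_{W^{1,p}}\le C\|w\|_\nu$, and $|\dot U|\le C|\dot\psi'|$. Hence
$$\frac d{dt}\|w\|_\nu^2\le C\big(\delta'+\|\dot\psi'\|_\nu\big)\|w\|_\nu^2 .$$
By Lemma 4, $\|\dot\psi'\|_\nu\le C(\|d_{A'}\dot\psi'\|_2+\|\dot\psi'\|_{\nu'})$. So the coefficient is integrable on $[2,\infty)$, by (5.3).

Thus $w$, and with it $g'u_0g^{-1}$, is bounded in $W^{1,p}$. Exchanging the two solutions bounds the inverse. On $[0,2]$ the bounds follow from continuity. ∎

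**End of the proof of (b).** Take $\nu'$ and $A'(0)$ smooth in (d). By Lemma 5, a subsequence of $g'u_0g^{-1}$ converges to an isomorphism $\mathcal E_{A_\infty}\to\mathcal E_{A'_\infty}$. The latter bundle is $\operatorname{gr}\mathcal E_{A_0}$, by (F1). ∎

By (2.1), the eigenbundle of $\psi_\infty$ with eigenvalue $m$ is semistable of slope $m/2\pi$. So the eigenvalues of $\psi_\infty$ are $2\pi$ times the HN slopes of $\mathcal E_{A_0}$. In particular $Y_\infty$ depends only on the HN type.

**Proof of (e).** The first assertion follows from (4.6) and uniqueness. If the HN types agree, so do the limiting energies. Then (4.6) gives $f_j(T)\to f(T)$ for each $T>0$. The constant in (5.3) is uniform, so
$$\limsup_j\ \sup_{t\ge T+2}\|A_j(t)-A_j(T+2)\|_p\le Cf(T)^{1/4}.$$
The same bound holds for $A$. Let $T\to\infty$. ∎

## 7. The exact rate

Throughout this section $t$ is large. Put $a=A-A_\infty$ and $r=\|a\|_2$. Then $r\le\ell\le Cf^{1/4}$.

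### 7.1. Only two rates occur

Let $m_1>\dots>m_N$ be the distinct eigenvalues of $\psi_\infty$. Let $Q_k(t)$ be the spectral projection of $\psi(t)$ for the eigenvalues near $m_k$, and let $Q_k^\infty$ be its limit. Put
$$\eta=\Theta(\psi):=\psi-\sum_km_kQ_k .$$
Here $\Theta$ is a smooth conjugation-equivariant function on Hermitian matrices near the conjugacy class of $\psi_\infty$. It vanishes on that class, and $D\Theta(\psi_\infty)$ is the orthogonal projection onto the commutant of $\psi_\infty$. Also $|d_AQ_k|+|d_A\eta|\le C|b|$.

By (2.1), $\int\operatorname{tr}(Q_k\psi)\,d\nu=m_k\operatorname{rk}Q_k+O(\delta^2)$. Expanding $\|\eta\|_\nu^2$ gives
$$f=\tfrac12\|\eta\|_\nu^2+O(\delta^2). \tag{7.1}$$

Let $\mathfrak h$ be the finite-dimensional space of $A_\infty$-parallel Hermitian endomorphisms. Its elements commute with the curvature, hence with $\psi_\infty$. Let $\chi\mapsto\chi^0$ be the $L^2(\nu)$-orthogonal projection onto $\mathfrak h$. Rellich's theorem gives
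$$\|\chi-\chi^0\|_{H^1}\le C\|d_{A_\infty}\chi\|_2 . \tag{7.2}$$
Put $y=\|\eta^0\|_\nu$. We claim that
$$\|\eta-\eta^0\|_\nu\le C(\delta+ry), \tag{7.3}$$
$$\|\dot\eta^0\|_\nu\le C(\delta^2+\delta r), \tag{7.4}$$
$$y\le C(r^2+\delta^2). \tag{7.5}$$

For (7.3), apply (7.2) to $\eta$ and write
$$d_{A_\infty}\eta=d_A\eta-[a,\eta^0]-[a,\eta-\eta^0].$$
The last term has $L^2$ norm at most $C\|a\|_p\|\eta-\eta^0\|_{H^1}$, and is absorbed because $\|a\|_p\to0$.

For (7.4), let $\xi\in\mathfrak h$ have norm one and put $\zeta=D\Theta(\psi)^*\xi$. Then $|d_A\zeta|\le C(|b|+|a|)$. By (4.1),
$$\frac d{dt}\langle\eta,\xi\rangle_\nu=\langle\dot\psi,\zeta\rangle_\nu=-\langle b,d_A\zeta\rangle=O(\delta^2+\delta r).$$

For (7.5), pair $F_A-F_{A_\infty}=d_{A_\infty}a+a\wedge a$ with $\xi$. This gives $\langle\psi-\psi_\infty,\xi\rangle_\nu=O(r^2)$. Then (7.2) gives $\|\psi-\psi_\infty\|_\nu\le C(r+\delta)$. By Taylor's formula,
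$$\langle\eta,\xi\rangle_\nu=\langle\psi-\psi_\infty,\xi\rangle_\nu+O(\|\psi-\psi_\infty\|_\nu^2)=O(r^2+\delta^2).$$
This proves the claims.

Integrating (7.4) from $t$ to $\infty$ gives
$$y\le C(f+\ell^2)\le Cf^{1/2}. \tag{7.6}$$
Put $z=y^2-f$. By (7.1), (7.3) and (7.6), $f\le\frac12y^2+C\delta^2+Cf^{3/2}$. Since $f\to0$, this implies
$$f\le2z+C\delta^2. \tag{7.7}$$
By (7.4), (7.6) and (7.7), there is $T$ such that for almost every $t\ge T$,
$$\dot z\ \ge\ \delta^2-Cf^{1/2}\delta^2-Cf^{3/4}\delta\ \ge\ \tfrac12\delta^2-Cf^{3/2}\ \ge\ \tfrac12\delta^2-C\delta^3-Cz_+^{3/2}\ \ge\ -Cz_+^{3/2}.$$
There are two cases.

*Fast case: $z\le0$ on $[T,\infty)$.* Then (7.7) gives $\dot f\le-cf$. So $f$ decays exponentially, and by (5.3) so does $\|a\|_p$.

*Slow case: $z(t_0)>0$ for some $t_0\ge T$.* Then $z\ge ct^{-2}$ for $t\ge t_0$, so $y\ge c/t$. By (7.6), $f\ge ct^{-2}$. By (5.1) and (5.4), $\delta^2\le Ct^{-2}$, so (7.5) gives $r\ge ct^{-1/2}$. These match the upper bounds (5.4).

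It remains to show that the fast case occurs exactly when the HN quotients are polystable.

### 7.2. The HN filtration along the flow

Let $0=\mathcal E_0\subset\mathcal E_1\subset\dots\subset\mathcal E_N=\mathcal E_{A_0}$ be the HN filtration. Put $\mathcal G_k=\mathcal E_k/\mathcal E_{k-1}$ and $\mathcal H_k=\operatorname{im}Q_k^\infty$. By Theorem 1(b), $\mathcal H_k\cong\operatorname{gr}\mathcal G_k$. Let $\Pi_k(t)$ be the orthogonal projection onto $g(t)\mathcal E_k$, and write $Q_{\le k}=Q_1+\dots+Q_k$.

We claim that $\Pi_k\to Q^\infty_{\le k}$ in $W^{1,p}$. Let $\rho=\operatorname{rk}\mathcal E_k$. By Lemma 5, along a subsequence of any sequence of times tending to infinity, the normalized maps $\Lambda^\rho g(t):\det\mathcal E_k\to\Lambda^\rho\mathcal E_{A(t)}$ converge to a nonzero holomorphic map into $\Lambda^\rho\mathcal E_{A_\infty}$. By (2.1), this bundle is the direct sum of the line bundle $\det(\mathcal H_1\oplus\dots\oplus\mathcal H_k)$, of degree $\deg\mathcal E_k$, and semistable bundles of smaller slope. So the limit map is an isomorphism onto that line bundle. The claim follows from the Plücker embedding.

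Apply (2.1) to $\Pi_k$ and to $Q_{\le k}$, whose images have the same degree:
$$\tfrac12\|d_A\Pi_k\|_2^2+\int\operatorname{tr}\big((Q_{\le k}-\Pi_k)\psi\big)d\nu=O(\delta^2).$$
The integrand is at least $\frac12(\lambda_\rho-\lambda_{\rho+1})|Q_{\le k}-\Pi_k|^2$, where $\lambda_j$ are the ordered eigenvalues of $\psi$. For $0<k<N$ this gap is bounded below. So $P_k=\Pi_k-\Pi_{k-1}$ satisfies
$$\|d_AP_k\|_2+\|P_k-Q_k\|_\nu\le C\delta. \tag{7.8}$$

Let $B(t)$ be the unitary connection $\sum_kP_k\circ d_A\circ P_k$. Then $\|B-A\|_2\le C\delta$, and $B\to A_\infty$ in $L^p$. The map $P_kg$ induces a holomorphic isomorphism of $\mathcal G_k$ onto $\operatorname{im}P_k\subset\mathcal E_B$.

### 7.3. Polystable quotients imply the fast case

Suppose $\mathcal G_k\cong\mathcal H_k$ for all $k$. For each $t$ there is then an isomorphism $u:\mathcal E_{A_\infty}\to\mathcal E_{B(t)}$ with $u\psi_\infty u^{-1}=\sum m_kP_k$. The connections $u^{-1}\circ d_B\circ u$ and $d_{A_\infty}$ differ by a $(1,0)$-form, so their curvatures differ by a $\bar\partial$-exact form. Hence every holomorphic endomorphism $\zeta$ of $\mathcal E_B$ satisfies the Futaki-type identity
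$$\int\operatorname{tr}(\zeta\,iF_B)=\int\operatorname{tr}\Big(\zeta\sum m_kP_k\Big)d\nu .$$
With (2.3) and (7.8), this gives
$$\Big|\int\operatorname{tr}(\zeta\eta)\,d\nu\Big|\le C\delta\|\zeta\|_{W^{1,p}} .$$

The spaces $H^0(\operatorname{End}\mathcal E_{B(t)})$ have the same dimension as $H^0(\operatorname{End}\mathcal E_{A_\infty})$. By Lemma 5 applied to orthonormal bases, each $\xi\in\mathfrak h$ is the $W^{1,p}$ limit of such endomorphisms $\zeta(t)$. Therefore $y\le C\delta+o(1)\|\eta\|_\nu$. By (7.3), $\|\eta\|_\nu\le C\delta$. By (7.1), $f\le C\delta^2$, so $f$ decays exponentially.

### 7.4. The fast case implies polystable quotients

In the fast case $\delta$ and $\|\eta\|_\nu$ decay exponentially, by (5.1) and (7.1). Consider the holomorphic maps
$$\sigma(t)=e^{m_kt}P_k(t)g(t):\mathcal G_k\to\mathcal E_{B(t)} .$$
For $e$ in a fibre of $\mathcal E_k$, the number $|P_kge|$ is the minimum of $|g(e+e')|$ over $e'\in\mathcal E_{k-1}$. Differentiating this minimum, for $e\notin\mathcal E_{k-1}$, gives
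$$\big|\partial_t\log|\sigma(t)e|\big|\le|P_k(\psi-m_k)P_k|\le C\big(|\eta|+|P_k-Q_k|\big).$$
By (7.8) and Fubini's theorem, the right side is integrable in time at $\nu$-almost every point $x$. At such a point, the singular values of $\sigma(t,x)$ stay bounded above and away from zero.

By Lemma 5, a subsequence of $\sigma(t)/\|\sigma(t)\|_\infty$ converges to a nonzero holomorphic map $\sigma_\infty:\mathcal G_k\to\mathcal H_k$. Choose $x$ as above, outside the finitely many zeros of $\sigma_\infty$. Then $\sigma_\infty(x)$ is invertible. The two bundles have equal rank and degree, so $\sigma_\infty$ is an isomorphism, and $\mathcal G_k$ is polystable. This completes the proof of Theorem 1. ∎

## 8. Other groups, and framed bundles

### 8.1. Compact groups

For a principal bundle with compact connected group $K$, choose a faithful unitary representation. In Lemma 6, mollify in $K$-trivializations. The smooth flow preserves $K$-connections, so the solution of Theorem 1 is a $K$-connection, and $g(t)$ is a $K^{\mathbb C}$ gauge transformation.

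The solution induces a solution on every associated Hermitian bundle, and Theorem 1 applies to each. So in every representation, the eigenvalues of $\psi_\infty/2\pi$ are the HN slopes of the associated initial bundle. This property characterizes the HN type of a principal bundle [AB, §10]. Thus the conjugacy class of $\psi_\infty/2\pi$, which we call the *type* of the limit, is the initial HN type.

### 8.2. Proof of Corollary 3

We use the following results of [W, §§4–5].

- **(W1)** For $s>1/2$ the trajectory exists in $C([0,\infty);\mathcal M(X)_s)$ and depends continuously on its initial value. Locally in time it is represented in a Coulomb slice, and the difference of its two boundary values lies in $L^2_tH^s(S)$. (This last property follows by interpolation from the mixed Sobolev norm in his existence theorem.)
- **(W2)** For $s\ge1$ the trajectory converges, and the flow retracts each stratum onto its critical set. For large $t$, the representative $\tilde A$ in the slice at the limit satisfies $\int_{t+1}^\infty\|\partial_t\tilde A\|_{H^s}\le C\int_t^\infty\|\partial_t\tilde A\|_2$.

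The $H^s$ distance to the limit means $\inf\|A'-A_\infty\|_{H^s(X)}$ over representatives $A'$ of $[A(t)]$.

*The two flows agree.* Let $\nu$ be normalized arc length on $S$, so that $\alpha=1$. A flat $H^s$ connection on $X$ is an $L^4$ connection on $\Sigma$; its $\bar\partial$-operator defines the glued bundle. By Stokes' theorem, its curvature is the difference of its boundary values, viewed as a measure on $S$. So $Y$ is Woodward's functional, up to a constant factor.

After rescaling time, his equation in a slice reads $\dot A=-i*d_A\psi+d_A\xi$. Here $\psi$ is the harmonic extension of the curvature density. The section $\xi$ vanishes on $\partial X$ and solves the Dirichlet problem that keeps $A$ in the slice. By (W1) and elliptic estimates, $\psi$ and $\xi$ lie in $L^2_tW^{1,p}$ for $p$ close to $2$. The gauge transformations with $u^{-1}\dot u=\xi$ and initial value $1$ equal $1$ on $S$, and they turn this path into a solution of (1.1). By uniqueness it is ours.

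*Upper bounds for $1/2<s\le1$.* After a fixed gauge transformation equal to $1$ on $S$, we may assume $A(2)\in H^s(X)$. By (5.3) with $q=3$, $A$ is then bounded in $L^3$ on $[2,\infty)$.

Let $\varphi$ be a suitable multiple of the distance to $S$, cut off in a collar, so that $d*d\varphi-\nu$ is a bounded form. It is smooth on $X$. By (4.1), the form $b_1=b-\dot\psi\,d\varphi$ satisfies, on all of $\Sigma$,
$$|d_*b_1|+|d_**b_1|\le C\big(|A-A_*||b|+|\dot\psi|+|d_*\dot\psi|\big).$$
The right side is in $L^{3/2}$, so $b_1\in W^{1,3/2}\subset L^6$. The right side is then in $L^2$, so $b_1\in H^1$. This gives
$$\|b\|_{H^1(X)}\le C(\|b\|_3+\|\dot\psi\|_{H^1}).$$
By (5.3),
$$\int_t^\infty\|\dot A\|_{H^1(X)}\le Cf(t-2)^{1/4}\qquad(t\ge2).$$
This proves convergence in $\mathcal M(X)_s$, with the stated upper bounds. The constant depends only on the energy and on $\|A(2)-A_*\|_3$. So (W1) and the argument for Theorem 1(e) show that the flow is continuous up to $t=\infty$ on the set of points of a given HN type. This gives the retraction.

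*Upper bounds for $s>1$.* In the slice at the limit, $\partial_t\tilde A$ is orthogonal to $d_{A_\infty}\xi$. For large $t$ this gives $\|\xi\|_{H^1}\le C\delta$, and so $\|\partial_t\tilde A\|_2\le C\delta$. Now use (W2) and (5.2).

*Lower bound.* A unitary gauge transformation equal to $1$ on $S$ changes neither $y$, nor $\delta$, nor $\psi|_S$. The proof of (7.5) therefore applies to every representative of $[A(t)]$ with $r\le1$. In the slow case, all representatives are thus at $L^2$ distance at least $ct^{-1/2}$ from $A_\infty$.

*Strata.* The type of the limit was identified in §8.1. An element of $G(S)$ acts by a complex gauge transformation of $X$ with equal values on the two boundary circles. This is a $W^{1,p}$ complex gauge transformation of $\Sigma$, so it preserves the isomorphism class of the glued bundle. ∎

## 9. The hypotheses

**Every holomorphic bundle occurs, for every Frostman measure.** A holomorphic structure $\mathcal E$ on $E$ has a full flag of subbundles. Since $\nu\in W^{-1,p}$, scalar Poisson equations give the direct sum of the line bundle quotients an $L^p$ connection $A_1$ with $iF_{A_1}=\psi_1\nu$, where $\psi_1$ is constant and diagonal. Rescaling the extension data gives connections $A$ with $\mathcal E_A\cong\mathcal E$ arbitrarily close to $A_1$ in $L^p$.

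Consider the map
$$\chi\longmapsto iF_{e^\chi\cdot A}-(\psi_1-\chi)\nu,\qquad W^{1,p}\to W^{-1,p},$$
on Hermitian sections. At $(\chi,A)=(0,A_1)$ it vanishes, and its derivative is $\chi\mapsto-d_{A_1}*d_{A_1}\chi+\chi\nu$. This operator is injective and is a compact perturbation of a Laplacian, so it is invertible. The implicit function theorem gives an element of $\mathcal A_\nu$ defining $\mathcal E$.

In particular, both cases of Theorem 1(c) occur in positive genus. The trivial bundle gives the fast case, and a non-split extension of $\mathcal O$ by $\mathcal O$ gives the slow case. The latter also shows that the exponent $3/4$ in Theorem 2 cannot be lowered, for any $\nu$.

**The Frostman condition is necessary.** Let $\nu$ be any probability measure. Suppose $A\in L^p$, $p>2$, satisfies $iF_A=\psi\nu$ with $\psi$ parallel and nonzero. Then $|\psi|$ is constant and
$$|\psi|^2\nu=\operatorname{tr}(\psi\,iF_A)\in W^{-1,p}.$$
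Testing against a cutoff function for a ball gives $\nu(B_r)\le Cr^{1-2/p}$.
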